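\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{The Worst-Case Capacity of Secure Groupcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure groupcast, a transmitter uses correlated keys and a public broadcast to deliver a message to $N$ qualified receivers and to hide it from each of $E$ eavesdroppers. When $N=1$ or $E=1$, the capacity $C$ equals $D$, the least conditional entropy of a qualified key given an eavesdropping key. We determine how much of $D$ can be guaranteed in general. For all discrete memoryless keys, $D/\min(N,E)\leq C\leq D$. The factor $\min(N,E)$ is optimal within a factor of $2$ for every $N$ and $E$. It is exactly optimal in the limit where one of $N,E$ is fixed and the other grows.

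The exact results come from two capacity characterizations. In the first, the qualified keys are independent, and the eavesdroppers observe a given linear function of them, up to an unknown change of basis in each key. Up to a lower order term, the capacity is then the minimum of $H(z_{\Q}|z_e)/|\Q|$ over sets $\Q$ of qualified receivers, and a separate one-time pad for each receiver is optimal among all codes, linear or not. The second characterization is dual to the first. Both converses use a new inequality, which states that a random subspace carries nearly as much entropy as its coordinate projections. We also show that keys with identical joint entropies on all subsets can have capacities that differ by a factor linear in the number of receivers.
\end{abstract}

\allowdisplaybreaks
\section{Introduction}
Shannon's one-time pad \cite{Shannon} turns one bit of key that the eavesdropper does not know into one bit of secure message. Secure groupcast, introduced by Sun \cite{Sun}, asks what becomes of this principle in a group. A transmitter shares a key $z_k$ with each of $K=N+E$ receivers, and the keys may be correlated in any way. One public signal must convey a message to $N$ qualified receivers and reveal nothing to any one of the $E$ others.

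Applying Shannon's argument to each pair of receivers bounds the capacity $C$ by
\begin{equation}
D \triangleq \min_{q~\text{qualified},~e~\text{eavesdropping}} H(z_q|z_e). \label{eq:D}
\end{equation}
This conditional entropy bound is tight when $N=1$, when $E=1$, and for several families of combinatorial keys \cite{Sun}. It is not always tight. An instance with $D/C=6/5$ appears in \cite{Sun}, and one with $D/C=3/2$ appears in \cite{Sun2}. In both papers, alignment of keys and signals is the tool that lets one transmission serve many receivers against many eavesdroppers. This suggests the following questions.
\begin{itemize}
\item How far can the capacity fall below $D$? Does alignment always give some gain over serving the receivers one at a time?
\item Can a better converse, expressed through the joint entropies of the keys, approximate the capacity?
\end{itemize}
We answer the first question up to a factor of $2$ for all $N$ and $E$, and exactly when either one is much larger than the other. The answer to the second question is no.

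\subsection*{Keys with Unknown Bases}
The smallest case shows the main phenomenon. Two qualified receivers hold independent uniform keys $z_1,z_2\in\F_2^m$. An eavesdropper holds $z_1+{\bf B}z_2$ for an invertible matrix ${\bf B}$, so $D=m$. If ${\bf B}$ is known, the signal $(W+z_1,\,W+{\bf B}z_2)$ delivers $m$ bits securely. Now let there be one eavesdropper for each invertible ${\bf B}$. The bound $D=m$ does not change, and separate pads deliver $m/2$ bits.

The set of matrices is finite and fixed, while the code length is unbounded. In wireless networks, this is the regime in which asymptotic alignment recovers much of what channel uncertainty appears to take away \cite{GJW,MA,Khisti}. We prove that here it recovers essentially nothing: no code delivers more than $m/2+\sqrt{m/2}+2$ bits per key block. With $N$ qualified receivers, the capacity falls to $m/N+O(\sqrt m)$.

\subsection*{Main Results and Techniques}
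\begin{itemize}
\item For all keys, $C\geq D/\min(N,E)$. The two schemes involved are simple, and the rest of the paper concerns their optimality (Theorem \ref{thm:ach}).
\item For independent qualified keys and any linear eavesdropper with unknown bases, we find the capacity up to a lower order term, for every $N$ (Theorem \ref{thm:primal}). We do the same when the bases of the qualified receivers are unknown, for every $E$ (Theorem \ref{thm:dual}).
\item The worst-case value of $D/C$ lies between $\min(N,E)/2$ and $\min(N,E)$. It tends to $N$ as $E\to\infty$ and to $E$ as $N\to\infty$. For combinatorial keys it is at least $\min(N,E)/4$ (Theorem \ref{thm:worst}).
\item Every gap between $D$ and $C$ for linear keys over a large enough field also occurs between two instances with the same joint entropies (Theorem \ref{thm:entropy}).
\end{itemize}

The main new tool is Lemma \ref{lem:compare}. For linear codes, one can argue that the rank of a family of matrices is largest at a generic member. Nonlinear codes have no rank to which this applies. We prove a substitute that uses only submodularity. Submodularity makes a certain expected entropy superharmonic for a random walk in the plane, and the fluctuation of that walk is the only loss.

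We do not characterize the capacity of every instance. In particular, a factor of $2$ remains in the worst-case ratio when $N$ and $E$ are comparable. Prior work is discussed in Section \ref{sec:prior}.

\bigskip
{\it Notation: $[a:b]$ is the set of integers from $a$ to $b$, and $z_{\Q}=(z_q:q\in\Q)$. Expectation is denoted by $\Ex$. The group of invertible linear maps on a vector space $\Lambda$ is $GL(\Lambda)$. For a vector $\omega$ and a subspace $V$, the coset $\omega+V$ is written $\omega/V$. For linear keys over a finite field $\F$, entropies and rates are in $|\F|$-ary units.}

\section{Problem Statement}
We use the model of \cite{Sun}. The keys $z_1,\dots,z_K$ have finite alphabets and a known joint distribution, and $Z_1,\dots,Z_K$ consist of $L$ independent blocks drawn from it. Receiver $k$ knows $Z_k$. Receivers $1,\dots,N$ are qualified, and the other $E=K-N\geq1$ are eavesdroppers. The transmitter knows all keys and may use private randomness. It has a uniform message $W$, independent of the keys, and broadcasts a signal $X$. Each qualified receiver must decode with vanishing error probability, and we require
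\begin{align}
\text{[Correctness]}\quad & H(W|X,Z_q)=o(L), && q\in[1:N], \label{corr}\\
\text{[Security]}\quad & I(W;X,Z_e)=o(L), && e\in[N+1:K]. \label{sec}
\end{align}
The rate is $R=H(W)/L$, and the capacity $C$ is the supremum of achievable rates. The bandwidth is the length of $X$ divided by $L$, and $\beta^*(R)$ is its infimum at rate $R$. The keys are {\em linear} if they are linear functions of a uniform vector over a finite field. They are {\em combinatorial} if each key is a sub-collection of one family of independent uniform symbols.

We use three results from \cite{Sun}.
\begin{itemize}
\item[(S1)] $C\leq D$ \cite[Theorem 1]{Sun}.
\item[(S2)] If $z_1,\dots,z_N$ are independent, then $\beta^*(R)\geq NR$ \cite[Theorem 2]{Sun}.
\item[(S3)] If $E=1$, then $C=D$ \cite[Theorem 9]{Sun}.
\end{itemize}
The worst-case ratio is
\begin{equation}
\gamma(N,E)\triangleq\sup D/C,
\end{equation}
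where the supremum is over all key distributions with $N$ qualified receivers, $E$ eavesdroppers and $D>0$.

\subsection{Unknown Bases}\label{sec:type}
A {\em type} with $J$ components is a subspace $T\subset\F^{d_1}\oplus\cdots\oplus\F^{d_J}$. Let $d=\dim T$. For $\Q\subset[1:J]$, let $\rho(\Q)$ be the dimension of the projection of $T$ to the components in $\Q$. Define
\begin{equation}
r(T)\triangleq\min_{\emptyset\neq\Q\subset[1:J]}\frac{\rho(\Q)}{|\Q|}.
\end{equation}
Fix an integer $m\geq1$, and set $\Lambda_i=(\F^{d_i})^m$ and $\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_J$. By collecting the $i$-th components of $m$ vectors, we regard each $t\in T^m$ as an element $(t_1,\dots,t_J)$ of $\Lambda$. For $A=(A_1,\dots,A_J)$ in $\mathcal{G}\triangleq GL(\Lambda_1)\times\cdots\times GL(\Lambda_J)$, define
\begin{equation}
V_A\triangleq\{(A_1t_1,\dots,A_Jt_J):t\in T^m\}.
\end{equation}
The projection of $V_A$ to the components in $\Q$ has dimension $m\rho(\Q)$ for every $A$.

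Let $\omega=(\omega_1,\dots,\omega_J)$ be uniform on $\Lambda$. For a subspace $V\subset\Lambda$, write $\omega_V$ for the collection of inner products $\langle v,\omega\rangle$, $v\in V$. We consider two instances.
\begin{itemize}
\item {\em Unknown eavesdropper bases.} There are $N=J$ qualified receivers, and the $q$-th holds $\omega_q$. For each $A\in\mathcal{G}$ there is an eavesdropper who holds $\omega/V_A$.
\item {\em Unknown receiver bases.} There are $E=J\geq2$ eavesdroppers, and the $e$-th holds all components of $\omega$ except $\omega_e$. For each $A\in\mathcal{G}$ there is a qualified receiver who holds $\omega_{V_A}$.
\end{itemize}
Both instances have finitely many receivers, and both have $D=m\min_i\rho(\{i\})$. Every linear function of independent uniform keys is equivalent to reduction modulo some subspace $T$. So the first instance covers an arbitrary linear eavesdropper, acting on $m$ copies of the keys.

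\section{Main Results}
\subsection{Rates Achievable for All Keys}
\begin{theorem}\label{thm:ach}
{\normalfont[Achievability]} For every key distribution,
\begin{equation}
C\geq G\triangleq\min_{e\in[N+1:K]}~\min_{\emptyset\neq\Q\subset[1:N]}\frac{H(z_{\Q}|z_e)}{|\Q|}
\qquad\text{and}\qquad C\geq \frac{D}{E}.
\end{equation}
Every rate $R<G$ is achievable with bandwidth $NR$. Since $G\geq D/N$, we have $D/\min(N,E)\leq C\leq D$.
\end{theorem}
The proof is in Section \ref{sec:ach} and uses standard methods. The first scheme hashes each qualified key to a separate pad. The second splits the message into $E$ additive shares and hides one share from each eavesdropper. Neither scheme exploits any structure shared by different eavesdroppers.

\subsection{Capacity with Unknown Eavesdropper Bases}
\begin{theorem}\label{thm:primal}
{\normalfont[Unknown Eavesdropper Bases]} For every finite field, every type $T$ with $N$ components and every $m$,
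\begin{equation}
m\,r(T)\leq C\leq m\,r(T)+d\sqrt{m/2}+N. \label{eq:primal}
\end{equation}
Moreover, $\beta^*(R)=NR$ for all $R<m\,r(T)$.
\end{theorem}
The proof is in Section \ref{sec:primal}. In this instance $m\,r(T)=G$, so separate pads are asymptotically optimal in rate and optimal in bandwidth. Against any single one of these eavesdroppers, the rate $D$ would be achievable by (S3).

\begin{example}\label{ex:two}
Let $N=2$ and $T=\{(t,t):t\in\F_2\}$. Then $d=1$ and $r(T)=1/2$. The eavesdroppers hold $z_1+{\bf B}z_2$ for the invertible matrices ${\bf B}$, as in the introduction. We outline the converse, ignoring $o(1)$ terms. Let $\omega^L/V$ denote the keys reduced modulo $V$ in every block, and set
\begin{equation*}
f(V)=H(X\mid\omega^L/V)/L,\qquad g(V)=H(X,W\mid\omega^L/V)/L.
\end{equation*}
Both functions are increasing and submodular in $V$. By security, $g-f=R$ on $V_A$ and on $\Lambda$. By correctness, $g-f=0$ on $\Lambda_1$ and on $\Lambda_2$. It follows that
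\begin{equation*}
g(\Lambda_1)-g(0)\geq g(\Lambda)-g(\Lambda_2)=f(\Lambda)+R-f(\Lambda_2)\geq R.
\end{equation*}
The key step, a consequence of Lemma \ref{lem:compare}, is that $f(V_A)\geq f(\Lambda_1)-O(\sqrt m)$ for some $A$. This holds although $V_A$ meets $\Lambda_1$ only in zero. Therefore
\begin{equation*}
m\geq g(V_A)-g(0)\geq f(\Lambda_1)+R-g(0)-O(\sqrt m)\geq 2R-O(\sqrt m).
\end{equation*}
For larger $N$, each further receiver contributes one more $R$ to the right side.
\end{example}

\subsection{Capacity with Unknown Receiver Bases}
\begin{theorem}\label{thm:dual}
{\normalfont[Unknown Receiver Bases]} For every finite field, every type $T$ with $E\geq2$ components and every $m$,
\begin{equation}
m\,r(T)\leq C\leq m\,r(T)+d\sqrt{m/2}+E. \label{eq:dual}
\end{equation}
\end{theorem}
The proof is in Section \ref{sec:dual}. The scheme uses one additive share for each eavesdropper, and every qualified receiver decodes all of the shares. The converse shows that decoding only their sum, or any other strategy, gains at most a lower order term.

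\subsection{The Worst Case}
\begin{theorem}\label{thm:worst}
{\normalfont[Worst-Case Ratio]} Let $n=\min(N,E)$.
\begin{enumerate}
\item For all $N$ and $E$, we have $n/2\leq\gamma(N,E)\leq n$. The lower bound is attained with linear keys. There are also combinatorial keys with $D/C\geq n/4$.
\item Let $0<\eta\leq1/4$ and $m=\lceil n^2/\eta^2\rceil$. If $\max(N,E)\geq2^{nm^2}$, then there are binary linear keys with $D/C\geq(1-\eta)n$. Consequently,
\begin{equation}
\lim_{E\to\infty}\gamma(N,E)=N,\qquad\lim_{N\to\infty}\gamma(N,E)=E.
\end{equation}
\end{enumerate}
\end{theorem}
The proof is in Section \ref{sec:worst}. Part 1 adapts Csirmaz's chain argument from secret sharing \cite{Csirmaz}. Part 2 follows from Theorems \ref{thm:primal} and \ref{thm:dual}. In particular, the largest value of $D/C$ with $K$ receivers is $\Theta(K)$, even for combinatorial keys.

\section{Generalization to All Entropy Bounds}
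The bound $D$ uses only the entropies of single keys and of pairs of keys. One might hope that the entropies of larger sets would close the gap. The next result rules this out.

\begin{theorem}\label{thm:entropy}
{\normalfont[Identical Entropies]} Consider a linear instance over a field with $|\F|\geq N$, with capacity $C$ and conditional entropy bound $D$. There are two linear instances with the same $N$, $E$ and $D$ such that
\begin{enumerate}
\item for every $\mathcal{S}\subset[1:K]$, the entropy $H(z_{\mathcal{S}})$ is the same in both, and
\item one has capacity $D$, while the other has capacity at most $C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:entropy}
Instances with identical joint entropies can have capacities whose ratio is at least $\min(N,E)/2$. For fixed $N$ and large $E$, the ratio can be arbitrarily close to $N$. It never exceeds $\min(N,E)$.
\end{corollary}
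Both proofs are in Section \ref{sec:entropy}. Thus every converse that depends only on the joint entropies of the keys is loose by a factor $\Omega(K)$ on some instance. In the worst case, no such converse improves on $D$ by more than a factor of $2$.

\section{Related Work}\label{sec:prior}
\subsubsection*{Secure Groupcast}
The model, the bound $D$ and the solution for $N=1$ or $E=1$ are due to Sun \cite{Sun}. The solution for $E=1$ builds on the key agreement results of Csisz\'ar and Narayan \cite{CN}. In \cite{Sun2}, Sun studies generic linear keys by interference alignment. He also proves that joint entropies do not determine the capacity, using two instances with capacities $6$ and $4$. Corollary \ref{cor:entropy} determines how large that effect can be. Compound secure groupcast \cite{Sun3} is a different problem, in which the keys are designed and the qualified set varies.

\subsubsection*{Compound Channels and Aligned Images}
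Gou, Jafar and Wang \cite{GJW} and Maddah-Ali \cite{MA} showed that alignment prevents the collapse of degrees of freedom in broadcast channels with finitely many generic states. Khisti \cite{Khisti} did so for the compound wiretap channel. Davoodi and Jafar \cite{DJ} proved a collapse when the channel coefficients have bounded densities, by counting aligned images. Their comparison of two output entropies is the closest precedent we know for Lemma \ref{lem:compare}. Our setting and method differ from theirs. The set of states is finite, each state is fixed over an arbitrarily long code, and the proof uses no counting. What we need instead is a family of matrices in which each column can be resampled on its own.

\subsubsection*{Secret Sharing and Extraction}
Lemma \ref{lem:chain} is the chain argument of Csirmaz \cite{Csirmaz}, applied to keys in the presence of a public signal. The hashing step in Theorem \ref{thm:ach} is a known distributed form of the leftover hash lemma \cite{Wull,YAG}, and we include its short proof. Submodularity of entropy on the lattice of subspaces is also standard; see, for example, \cite{FGK}.

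\section{Proofs}
\subsection{Proof of Theorem \ref{thm:ach}: Achievability}\label{sec:ach}
In this subsection, entropies are in bits.

{\it Separate pads.} Fix $R<G$, and choose $\delta>0$ with $|\Q|R<H(z_{\Q}|z_e)-\delta$ for all $e$ and all nonempty $\Q\subset[1:N]$. Let $M=2^{\lceil LR\rceil}$. Draw independent, uniformly random functions $h_1,\dots,h_N$ from the key sequences to $\mathbb{Z}_M$, and let $P_q=h_q(Z_q)$.

Fix $e$. Call a realization of the keys typical if
\begin{equation}
\Pr(Z_{\Q}|Z_e)\leq2^{-L(H(z_{\Q}|z_e)-\delta)}\quad\text{for all nonempty }\Q\subset[1:N].
\end{equation}
The probability of a typical realization tends to $1$. For a given value of $Z_e$, let $p$ be the conditional law of $(Z_1,\dots,Z_N)$, restricted to typical realizations. Let $\alpha\leq1$ be its total mass, and let $p_h$ be its image under $(h_1,\dots,h_N)$. Two tuples of keys that agree exactly on $\Q$ have the same image with probability $M^{|\Q|-N}$. Hence
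\begin{equation}
\Ex\sum_kp_h(k)^2\leq\alpha^2M^{-N}+\sum_{\Q\neq\emptyset}M^{|\Q|-N}\,2^{-L(H(z_{\Q}|z_e)-\delta)}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\Ex\Big(\sum_k\big|p_h(k)-\alpha M^{-N}\big|\Big)^2\leq\sum_{\Q\neq\emptyset}M^{|\Q|}\,2^{-L(H(z_{\Q}|z_e)-\delta)}\to0.
\end{equation}
Average over $Z_e$ and sum over the finitely many $e$. It follows that one choice of the functions works for all $e$: in total variation, $(P_1,\dots,P_N)$ is asymptotically uniform and independent of $Z_e$.

Take $W$ uniform on $\mathbb{Z}_M$ and send $X=(W+P_1,\dots,W+P_N)$. Decoding is exact, and the bandwidth tends to $NR$. The law of $(W,X,Z_e)$ is within total variation $o(1)$ of a law under which $W$ is independent of $(X,Z_e)$. All alphabets have size $2^{O(L)}$, so continuity of entropy gives (\ref{sec}). Finally, $G\geq D/N$ because $H(z_{\Q}|z_e)\geq D$.

{\it Additive shares.} Divide the key blocks into $E$ equal groups, one for each eavesdropper. Write $W=\sum_eW_e$, where the shares $W_e$ are independent and uniform. By (S3), group $e$ can convey $W_e$ to all qualified receivers, securely against Receiver $e$, at any rate below $D$ per block of that group. Let $X_e$ be the signal used for this, and let $Z_e'$ be the part of $Z_e$ in group $e$. The other shares, together with the keys and signals of the other groups, are independent of $(W_e,X_e,Z_e')$. They are also independent of $W$. Conditioning on them gives $I(W;X,Z_e)\leq I(W_e;X_e,Z_e')=o(L)$. Hence $C\geq D/E$. \hfill\QED

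\subsection{Two Lemmas on Functions of Subspaces}
We use the notation of Section \ref{sec:type}. Call a real function $f$ on the subspaces of $\Lambda$ {\em rank-like} if
\begin{align}
&0\leq f(V')-f(V)\leq\dim V'-\dim V\quad\text{whenever }V\subset V', \label{eq:lip}\\
&f(V)+f(V')\geq f(V+V')+f(V\cap V')\quad\text{for all }V,V'. \label{eq:sub}
\end{align}
Let $M_1,\dots,M_J$ be independent, with $M_i$ uniform over {\em all} linear maps $\Lambda_i\to\Lambda_i$. Define the random subspaces
\begin{equation}
V^{(j)}=\{(M_1t_1,\dots,M_jt_j,0,\dots,0):t\in T^m\},\qquad j\in[0:J].
\end{equation}
Thus $V^{(j-1)}$ is a coordinate projection of $V^{(j)}$. In general neither contains the other.

\begin{lemma}\label{lem:compare}
{\normalfont[Comparison]} For every rank-like $f$, every fixed subspace $B\subset\Lambda$ and every $j\in[1:J]$,
\begin{equation}
\Ex f(B+V^{(j)})\geq\Ex f(B+V^{(j-1)})-d\sqrt{m/2}.
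\end{equation}
\end{lemma}
{\it Proof:} A {\em $j$-block} is the image of a random map
\begin{equation}
T\to\Lambda,\qquad(s_1,\dots,s_J)\mapsto(\mu_1s_1,\dots,\mu_js_j,0,\dots,0),
\end{equation}
where the $\mu_i:\F^{d_i}\to\Lambda_i$ are independent uniform linear maps. Each block has dimension at most $d$. Since $M_i$ consists of $m$ independent copies of $\mu_i$, the subspace $V^{(j)}$ is a sum of $m$ independent $j$-blocks.

For integers $a,b\geq0$, let $F(a,b)$ be the expected value of $f$ on the sum of $B$, $a$ $j$-blocks and $b$ $(j-1)$-blocks, all blocks being independent. We must show that $F(m,0)\geq F(0,m)-d\sqrt{m/2}$. We first prove that
\begin{equation}
2F(a,b)\geq F(a-1,b)+F(a,b+1)\qquad\text{for }a\geq1,~b\geq0. \label{eq:super}
\end{equation}

Let $S$ be the sum of $B$, $a-1$ independent $j$-blocks and $b$ independent $(j-1)$-blocks. Independently of $S$, draw a $j$-block $P$ with maps $(\mu_1,\dots,\mu_{j-1},\mu_j)$. Let $P'$ be the $j$-block with maps $(\mu_1',\dots,\mu_{j-1}',\mu_j)$, where the primed maps are fresh and $\mu_j$ is the same. Let $P''$ be the $(j-1)$-block with maps $(\mu_1'-\mu_1,\dots,\mu_{j-1}'-\mu_{j-1})$. The map defining $P''$ is the difference of the maps defining $P'$ and $P$, so $P+P'=P+P''$. The differences $\mu_i'-\mu_i$ are uniform and independent of $(\mu_1,\dots,\mu_j)$, so $P''$ is independent of $(S,P)$. By (\ref{eq:sub}) and monotonicity,
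\begin{equation}
f(S+P)+f(S+P')\geq f(S+P+P'')+f(S).
\end{equation}
Taking expectations gives (\ref{eq:super}).

Now start a random walk at $(m,0)$. From $(a,b)$ it moves to $(a-1,b)$ or to $(a,b+1)$, each with probability $1/2$, and it stops when $a=0$. It stops almost surely, at a point $(0,\tau)$. Here $\tau$ is a sum of $m$ independent geometric variables, each with mean $1$ and variance $2$. The function $F$ is bounded because $\Lambda$ has finitely many subspaces. By (\ref{eq:super}), its values along the walk form a bounded supermartingale. Therefore
\begin{equation}
F(m,0)\geq\Ex F(0,\tau).
\end{equation}
By (\ref{eq:lip}), $0\leq F(0,b+1)-F(0,b)\leq d$. Hence $F(0,\tau)\geq F(0,m)-d\max(m-\tau,0)$. Since $\Ex\tau=m$,
\begin{equation}
\Ex\max(m-\tau,0)=\tfrac12\Ex|\tau-m|\leq\tfrac12\sqrt{2m}=\sqrt{m/2}.
\end{equation}
This proves the lemma. \hfill\QED

\medskip
The next lemma contains the converse of both capacity theorems.
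\begin{lemma}\label{lem:main}
Let $f$ and $g$ be rank-like, and let $a,b$ be real numbers. Suppose that
\begin{enumerate}
\item[(i)] $g(V)-f(V)\geq a$ whenever $V\supset V_A$ for some $A\in\mathcal{G}$, and
\item[(ii)] $g(V)-f(V)\leq b$ whenever the projection of $V$ to some $\Lambda_i$ is zero.
\end{enumerate}
Then $a-b\leq m\,r(T)+d\sqrt{m/2}+J$.
\end{lemma}
{\it Proof:} Relabel the components so that $\Q=[1:k]$ attains $r(T)$. For $j\in[0:k]$, define
\begin{equation}
B_j=\Lambda_{j+1}\oplus\cdots\oplus\Lambda_J,\qquad\phi_j=\Ex g(B_j+V^{(j)})-g(B_j).
\end{equation}
Then $\phi_0=0$. Also $\dim V^{(k)}\leq m\rho(\Q)$, so (\ref{eq:lip}) gives $\phi_k\leq m\rho(\Q)$. It therefore suffices to prove that
\begin{equation}
\phi_j\geq\phi_{j-1}+a-b-d\sqrt{m/2}-J,\qquad j\in[1:k]. \label{eq:step}
\end{equation}

We first deal with the fact that the maps $M_i$ may be singular. Let $\kappa_i=\dim\ker M_i$. Each nonzero vector lies in $\ker M_i$ with probability $1/|\Lambda_i|$, so $\Ex|\ker M_i|<2$. Jensen's inequality then gives $\Ex\kappa_i\leq1$. There is an invertible $A_i$ with $\mathrm{rank}(A_i-M_i)=\kappa_i$: keep $M_i$ on a complement of its kernel, and map the kernel isomorphically onto a complement of its image. Put $A=(A_1,\dots,A_J)$, and let $\Delta$ be the direct sum of the images of the maps $A_i-M_i$. Then $B_j+V^{(j)}+\Delta$ contains $V_A$, and $\Ex\dim\Delta\leq J$. Removing $\Delta$ lowers $g$ by at most $\dim\Delta$ and does not raise $f$. Hence (i) gives
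\begin{equation}
\Ex g(B_j+V^{(j)})\geq\Ex f(B_j+V^{(j)})+a-J. \label{eq:s1}
\end{equation}

The projection of $B_j+V^{(j-1)}$ to $\Lambda_j$ is zero. By Lemma \ref{lem:compare} and (ii),
\begin{align}
\Ex f(B_j+V^{(j)})&\geq\Ex f(B_j+V^{(j-1)})-d\sqrt{m/2}\notag\\
&\geq\Ex g(B_j+V^{(j-1)})-b-d\sqrt{m/2}. \label{eq:s2}
\end{align}
Finally, apply (\ref{eq:sub}) to $B_j+V^{(j-1)}$ and $B_{j-1}$, whose intersection contains $B_j$. This gives
\begin{equation}
g(B_j+V^{(j-1)})-g(B_j)\geq g(B_{j-1}+V^{(j-1)})-g(B_{j-1}). \label{eq:s3}
\end{equation}
Combining (\ref{eq:s1}), (\ref{eq:s2}) and the expectation of (\ref{eq:s3}) proves (\ref{eq:step}). \hfill\QED

\subsection{Proof of Theorem \ref{thm:primal}: Unknown Eavesdropper Bases}\label{sec:primal}
Given $\omega/V_A$, the vector $\omega$ is uniform on a coset of $V_A$. So $H(z_{\Q}|z_e)=m\rho(\Q)$ for every eavesdropper $e$, and $G=m\,r(T)$. The lower bound in (\ref{eq:primal}) follows from Theorem \ref{thm:ach}. The bandwidth claim follows from Theorem \ref{thm:ach} and (S2).

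For the converse, fix a scheme on $L$ blocks. Let $\omega^L/V$ be the sequence obtained by reducing each block of $\omega$ modulo $V$. We claim that for every random variable $Y$, the function $V\mapsto H(Y\mid\omega^L/V)/L$ is rank-like. Indeed, for $V\subset V'$,
\begin{equation}
H(Y\mid\omega^L/V')-H(Y\mid\omega^L/V)=I(Y;\omega^L/V\mid\omega^L/V')\in[0,\,L(\dim V'-\dim V)].
\end{equation}
This is (\ref{eq:lip}). Next, for any $V$ and $V'$, the pair $(\omega^L/V,\,\omega^L/V')$ is equivalent to $\omega^L/(V\cap V')$, and each member of the pair determines $\omega^L/(V+V')$. Submodularity of entropy gives
\begin{equation}
H(Y,\omega^L/V)+H(Y,\omega^L/V')\geq H(Y,\omega^L/(V+V'))+H(Y,\omega^L/(V\cap V')).
\end{equation}
This holds with equality when $Y$ is constant, because $H(\omega^L/V)=L(\dim\Lambda-\dim V)$. Subtracting that equality gives (\ref{eq:sub}).

Let $f$ and $g$ be the functions obtained with $Y=X$ and $Y=(X,W)$, respectively. Then
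\begin{equation}
g(V)-f(V)=H(W\mid X,\omega^L/V)/L.
\end{equation}
If $V\supset V_A$, then $\omega^L/V$ is a function of an eavesdropping key, and (\ref{sec}) gives $g(V)-f(V)\geq R-o(1)$. If the projection of $V$ to $\Lambda_q$ is zero, then $\omega^L/V$ determines $Z_q$, and (\ref{corr}) gives $g(V)-f(V)\leq o(1)$. The error terms are uniform in $V$, since there are finitely many receivers. Apply Lemma \ref{lem:main} with $J=N$, and let $L\to\infty$. \hfill\QED

\subsection{Proof of Theorem \ref{thm:dual}: Unknown Receiver Bases}\label{sec:dual}
Here we index the eavesdroppers by $e\in[1:E]$.

{\it Converse.} Let $\omega^L_V$ collect $\omega_V$ over all $L$ blocks, and set
\begin{equation}
g(V)=H(\omega_V^L\mid X)/L,\qquad f(V)=H(\omega_V^L\mid X,W)/L.
\end{equation}
The pair $(\omega^L_V,\omega^L_{V'})$ is equivalent to $\omega^L_{V+V'}$, and each member determines $\omega^L_{V\cap V'}$. Adding one dimension to $V$ adds one symbol per block. Hence $f$ and $g$ are rank-like. Their difference is
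\begin{equation}
g(V)-f(V)=I(W;\omega_V^L\mid X)/L.
\end{equation}
By (\ref{sec}), $H(W|X)\geq H(W)-o(L)$. If $V\supset V_A$, then $\omega^L_V$ determines a qualified key, so (\ref{corr}) gives $g(V)-f(V)\geq R-o(1)$. If the projection of $V$ to $\Lambda_e$ is zero, then $\omega^L_V$ is a function of the key of eavesdropper $e$, so (\ref{sec}) gives $g(V)-f(V)\leq o(1)$. Lemma \ref{lem:main} with $J=E$ gives the upper bound in (\ref{eq:dual}).

{\it Achievability.} Since $E\geq2$, the keys determine $\omega$. Fix $R<m\,r(T)$. Write $W=W_1+\cdots+W_E$, with independent shares uniform on $\F^{\lceil LR\rceil}$. Draw all codewords $c_e(w)\in\Lambda_e^L$ independently and uniformly, and send
\begin{equation}
X=\big(\omega_1^L+c_1(W_1),\dots,\omega_E^L+c_E(W_E)\big).
\end{equation}
For eavesdropper $e$, the unknown $\omega_e^L$ masks $W_e$ perfectly, and the other shares are independent of $W$. So there is no leakage.

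The qualified receiver indexed by $A$ computes, in every block, the inner products of $(c_1(W_1),\dots,c_E(W_E))$ with $V_A$. Consider a tuple of shares that differs from the true one exactly on a nonempty set $\Q$. It gives the same inner products with probability $|\F|^{-Lm\rho(\Q)}$. There are at most $|\F|^{\lceil LR\rceil|\Q|}$ such tuples, and $R|\Q|<m\rho(\Q)$. A union bound over $\Q$ and the finitely many $A$ shows that the expected error probability tends to $0$. Hence suitable codebooks exist. \hfill\QED

\subsection{Proof of Theorem \ref{thm:worst}: The Worst-Case Ratio}\label{sec:worst}
The upper bound $\gamma(N,E)\leq n$ is Theorem \ref{thm:ach}. Duplicating a receiver changes neither $C$ nor $D$. For the lower bounds, it is therefore enough to use at most $N$ qualified receivers and at most $E$ eavesdroppers.

\begin{lemma}\label{lem:chain}
Let $y=(y_1,\dots,y_{n+1})$ satisfy $H(y_i|y_j)\geq h$ for all $i\neq j$. Let $u_2,\dots,u_n$ be independent of each other and of $y$, each with entropy $h$. Consider the instance with
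\begin{align*}
&\text{qualified keys}&&y_1\quad\text{and}\quad(y_j,u_j),~j\in[2:n],\\
&\text{eavesdropping keys}&&(y_j,u_2,\dots,u_{j-1}),~j\in[2:n+1].
\end{align*}
Then $N=E=n$, $D\geq h$ and $C\leq H(y)/n$.
\end{lemma}
{\it Proof:} If a qualified key and an eavesdropping key contain $y_i$ and $y_j$ with $i\neq j$, the conditional entropy of the first given the second is at least $H(y_i|y_j)\geq h$. If both contain $y_j$, it is $H(u_j)=h$. So $D\geq h$.

Use capital letters for $L$-block extensions, and let $\Gamma_j=(X,U_2,\dots,U_{j-1})$. For $j\in[2:n]$,
\begin{align}
H(Y|\Gamma_j)-H(Y|\Gamma_{j+1})&=I(Y;U_j|\Gamma_j)\geq I(Y;U_j|\Gamma_j,Y_j)\notag\\
&\geq H(W|\Gamma_j,Y_j)-H(W|\Gamma_j,Y)-H(W|\Gamma_j,Y_j,U_j)\notag\\
&\geq H(W)-o(L).
\end{align}
The first inequality holds because $Y_j$ is a function of $Y$. The second is an instance of $I(S;S')\geq H(W)-H(W|S)-H(W|S')$, conditioned on $(\Gamma_j,Y_j)$. The last uses security for the eavesdropper who holds $y_j$, and correctness for Receivers $1$ and $j$. In the same way,
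\begin{equation}
H(Y|\Gamma_{n+1})\geq I(W;Y|\Gamma_{n+1})\geq H(W)-o(L).
\end{equation}
Adding these $n$ inequalities gives $LH(y)\geq nH(W)-o(L)$. \hfill\QED

\medskip
{\it Part 1.} For linear keys, take $|\F|\geq n+1$ and independent uniform $s,s'\in\F$. Let $y_j=s+\lambda_js'$ with distinct $\lambda_j\in\F$, and let each $u_j$ be one uniform symbol. Then $h=1$ and $H(y)=2$, so $D/C\geq n/2$.

For combinatorial keys, take one independent uniform bit $s_{\mathcal{U}}$ for each nonempty $\mathcal{U}\subset[1:n+1]$. Let $y_j=(s_{\mathcal{U}}:j\in\mathcal{U})$, and let each $u_j$ consist of $2^{n-1}$ further bits. Then $h=2^{n-1}$ and $H(y)<2^{n+1}$, so $D/C\geq n/4$.

\medskip
{\it Part 2.} The case $n=1$ is immediate from Theorem \ref{thm:ach}, so let $n\geq2$. Take $T=\{(t,\dots,t):t\in\F_2\}$ with $n$ components. Then $d=1$, $r(T)=1/n$, $D=m$ and $|\mathcal{G}|\leq2^{nm^2}$. Use Theorem \ref{thm:primal} if $n=N$, and Theorem \ref{thm:dual} if $n=E$. In both cases,
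\begin{equation}
\frac DC\geq\frac{m}{m/n+\sqrt{m/2}+n}\geq\frac{n}{1+\eta/\sqrt2+\eta^2}\geq\frac{n}{1+\eta}\geq(1-\eta)n. \label{eq:ratio}
\end{equation}
\hfill\QED

\subsection{Proof of Theorem \ref{thm:entropy}: Identical Entropies}\label{sec:entropy}
Write the given keys as $z_k={\bf H}_ks$, with $s$ uniform. Let $\Lambda_q$ be the codomain of ${\bf H}_q$, let $\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_N$, and let $\pi=({\bf H}_1,\dots,{\bf H}_N)$. For each eavesdropper $e$, put $V_e=\pi(\ker{\bf H}_e)$. The projection of $V_e$ to $\Lambda_q$ has dimension $H(z_q|z_e)\geq D$.

Choose a map $A_e\in GL(\Lambda_1)\times\cdots\times GL(\Lambda_N)$ for each $e$, and define a new instance as follows. Let $x$ be uniform on $\Lambda$ and let $\tau_e$ be uniform on $V_e$, all independent. The keys are
\begin{equation}
\tilde z_q=x_q,\qquad\tilde z_e=\big(x-A_e\tau_e,~(\tau_{e'})_{e'\neq e}\big).
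\end{equation}

{\it The entropies do not depend on the maps $A_e$.} The qualified keys are independent and uniform. Any two eavesdropping keys together determine $x$ and every $\tau_e$. A single eavesdropping key has entropy $\dim\Lambda+\sum_{e'\neq e}\dim V_{e'}$. Finally, $H(\tilde z_{\Q}|\tilde z_e)$ is the dimension of the projection of $A_eV_e$ to the components in $\Q$. This dimension does not depend on $A_e$, which acts invertibly on each component. These facts determine the entropy of every subset of keys. They also show that the conditional entropy bound is still $D$.

{\it If every $A_e$ is the identity, the capacity is at most $C$.} We convert a scheme for the new instance into a scheme for the original one. In every block, the transmitter draws a uniform $p\in\Lambda$, broadcasts it, and sets $x=\pi(s)+p$. It draws the $\tau_e$ privately and runs the given scheme to produce $X$. Qualified Receiver $q$ can compute $x_q$, so it decodes.

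Given $(p,z_e)$, the vector $x$ is uniform on a coset of $V_e$. Since $x$ is uniform on $\Lambda$, it follows that $x$ is independent of $(p,z_e)$ given $x/V_e$. The pair $(W,X)$ is produced from $x^L$ and independent randomness. Therefore
\begin{equation}
I(W;X,p^L,Z_e)=I(W;X,x^L/V_e)\leq I(W;X,\tilde Z_e)=o(L).
\end{equation}

{\it For another choice of the maps $A_e$, the capacity is $D$.} Fix $e$. Let $K_q\subset V_e$ be the kernel of the projection to $\Lambda_q$; it has codimension at least $D$ in $V_e$. A vector space over $\F$ is not a union of $N\leq|\F|$ proper subspaces. We can therefore choose $v_1,\dots,v_D\in V_e$ one at a time, with
\begin{equation}
v_i\notin\bigcup_{q=1}^N\big(K_q+\mathrm{span}(v_1,\dots,v_{i-1})\big).
\end{equation}
For each $q$, the projections of $v_1,\dots,v_D$ to $\Lambda_q$ are linearly independent. Choose the $q$-th component of $A_e$ to map them to the first $D$ standard basis vectors of $\Lambda_q$.

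For $W\in\F^D$, let $\iota(W)\in\Lambda$ have $W$ in the first $D$ coordinates of every component and zeros elsewhere. By construction, $\iota(W)\in A_eV_e$ for every $e$. Send $X=x+\iota(W)$. Each qualified receiver reads $W$ from $X_q-x_q$. The view of eavesdropper $e$ is equivalent to
\begin{equation}
\big(X,~A_e\tau_e+\iota(W),~(\tau_{e'})_{e'\neq e}\big).
\end{equation}
For every value of $W$, these three parts are independent and uniform on spaces that do not depend on $W$. So rate $D$ is achieved with no leakage, and it is optimal by (S1). \hfill\QED

\medskip
{\it Proof of Corollary \ref{cor:entropy}:} For the first claim, apply Theorem \ref{thm:entropy} to the linear instance in Part 1 of Theorem \ref{thm:worst}, over a field with $|\F|>N$. For the second, apply it to the instance of Theorem \ref{thm:primal} with $T=\{(t,\dots,t):t\in\F\}$, $|\F|\geq N$ and $m$ large. The estimate (\ref{eq:ratio}) holds over this field as well. For the third, two instances with the same entropies have the same $D$, and Theorem \ref{thm:ach} places both capacities in $[D/\min(N,E),\,D]$. \hfill\QED

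\section{Conclusion}
The conditional entropy bound is exact with one qualified receiver or one eavesdropper. In general it guarantees a $1/\min(N,E)$ fraction of its value, and this guarantee is the best possible when one side of the network is much larger than the other. When the bases of the keys are unknown, the schemes that treat each receiver or each eavesdropper separately achieve capacity up to a lower order term. The gains of alignment in secure groupcast therefore depend on structure in the keys that their joint entropies do not record.

Three questions remain open here. The first is whether $\gamma(N,E)=\min(N,E)$ for all $N$ and $E$; our exact results use exponentially many receivers on one side. The second is the exact worst-case constant for combinatorial keys. The third is whether Theorem \ref{thm:primal} has a counterpart in which the qualified keys are themselves correlated.

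\end{document}
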